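# A short proof of the symmetry dichotomy for monotone skew-product semiflows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Gyllenberg and Wang proved that a uniformly stable 1-cover of a monotone skew-product semiflow is either fixed by a connected, locally compact symmetry group, or its translates form a totally ordered line. We give a short, self-contained proof. The total order follows from two open-and-closed arguments in the group, and the line from an explicit increasing function and Baire's theorem. In a separate section we show that the same method yields their theorem on asymptotic phase, and that local compactness of the group can be dropped from both theorems.

## 1. Introduction

### Setting

The setting is that of [1]. Let $V$ be a Banach space ordered by a closed convex cone $V_+$ with $V_+\cap(-V_+)=\{0\}$. We write $x<y$ if $x\le y$ and $x\ne y$. Let $X\subset V$ be closed and order convex, meaning that it contains the segment joining any two of its comparable points. Any $x,y\in X$ are assumed to have a greatest lower bound $x\wedge y\in X$, which depends continuously on $(x,y)$.

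Let $(\omega,t)\mapsto\omega\cdot t$ be a continuous flow on a compact metric space $\Omega$, and let
$$\Pi_t(x,\omega)=(u(t,x,\omega),\,\omega\cdot t),\qquad t\ge0,$$
be a continuous skew-product semiflow on $X\times\Omega$. It is assumed to be *monotone*: $x\le y$ implies $u(t,x,\omega)\le u(t,y,\omega)$. The omega-limit set of $z\in X\times\Omega$ is denoted by $\mathcal O(z)$. We assume the following.

**(A1)** The flow on $\Omega$ is minimal.

**(A2)** $G$ is a connected metrizable group, with identity $e$, acting jointly continuously on $X$ by order-preserving homeomorphisms.

**(A3)** $u(t,gx,\omega)=g\,u(t,x,\omega)$ for all $g\in G$, $t\ge0$ and $(x,\omega)\in X\times\Omega$.

Let $K=\{(c(\omega),\omega):\omega\in\Omega\}$ be a *1-cover*. This means that $c:\Omega\to X$ is continuous and $u(t,c(\omega),\omega)=c(\omega\cdot t)$. Put
$$B_r=\{(x,\omega)\in X\times\Omega:\|x-c(\omega)\|<r\}.$$
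We assume that $K$ is *uniformly stable*: for each $\varepsilon>0$ there is $\eta>0$ such that $\Pi_t(B_\eta)\subset B_\varepsilon$ for all $t\ge0$.

We work with the translates of $K$ as functions. Give $E=C(\Omega,V)$ the supremum norm and the pointwise order, with closed cone $E_+$. Let
$$Y=\{gc:g\in G\}\subset E,\qquad (gp)(\omega)=g(p(\omega)).$$
Thus $gK$ is the graph of $gc$, and $GK$ is the union of these graphs.

For $L\subset X\times\Omega$ and $p\in Y$, write $L\le p$ if $x\le p(\omega)$ for every $(x,\omega)\in L$. Define $L<p$, $L\ge p$ and $L>p$ in the same way. Say that $L$ *touches* $p$ if it meets the graph of $p$. The last hypothesis is:

**(A4)** There is $\delta>0$ such that, for every $z\in B_\delta$:

1. the forward orbit of $z$ is relatively compact;
2. if $L=\mathcal O(z)\subset B_\delta$, $p\in Y$ and $L<p$ (respectively $L>p$), then $L<gp$ (respectively $L>gp$) for all $g$ in a neighbourhood of $e$.

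By (A1) and (A4)(1), the set $L=\mathcal O(z)$ meets every fibre $X\times\{\omega\}$ when $z\in B_\delta$. So $L<hc$ is exactly the relation written $L\prec hK$ in [1].

### Results

All the assumptions above are in force throughout. The first statement is the main theorem of [1], Theorem B.

**Theorem 1.** *Let $G$ be locally compact. Then either $GK=K$, or there is a homeomorphism $H:\Omega\times\mathbb R\to GK$ such that*

- **(a)** *for each $\alpha\in\mathbb R$, $H(\Omega,\alpha)=gK$ for some $g\in G$;*
- **(b)** *for each $\omega\in\Omega$, $H(\omega,\mathbb R)=Gc(\omega)\times\{\omega\}$;*
- **(c)** *$H$ is strictly order-preserving in $\alpha$: if $\alpha_1<\alpha_2$, then $H(\omega,\alpha_1)<H(\omega,\alpha_2)$ in the fibre over $\omega$.*

In [1], $H$ is only stated to be a continuous bijection. Also, "strictly order-preserving" is displayed there with the undefined symbol $\ll$. Section 4 shows that this symbol must be read as $<$: the stronger reading, by the interior of the cone, is false in general. We prove it there for strongly monotone semiflows.

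**Theorem 2.** *Theorem 1 holds without local compactness of $G$. Moreover, still without local compactness, if $GK\ne K$ then there is $\delta_*\in(0,\delta)$ such that each $(x,\omega)\in B_{\delta_*}$ satisfies, for some $h\in G$,*
$$\mathcal O(x,\omega)=hK\qquad\text{and}\qquad \|u(t,x,\omega)-hc(\omega\cdot t)\|\to0\quad(t\to\infty).$$

For locally compact $G$, the second assertion is [1, Theorem D].

### Previous work and what is new

Mierczyński and Poláčik [4] studied group actions on strongly monotone systems. Wang [8] treated compact connected groups acting on strongly monotone skew-product semiflows. Ogiwara and Matano [5, 6] introduced the autonomous form of (A4), and proved the dichotomy and asymptotic phase for stable equilibria and fixed points.

The only proof of Theorem 1 that I know of is that of Cao, Gyllenberg and Wang [1]. (Descriptions and numbering refer to the arXiv version.) The following table compares it with the proof in Section 2.

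| Step | In [1] | Here |
|---|---|---|
| Nearby translates are comparable | A sequence of limit sets is moved within a neighbourhood of $e$, three auxiliary propositions control it, and a limit is taken. | One limit set stays fixed while two translates slide over all of $G$. |
| All translates are comparable | An invariant metric, Zorn's lemma, and two uses of a structure theorem for chains [5, Proposition Y1]. | (A4) is applied to $K$ itself. |
| The translates form a line | A second structure theorem [5, Proposition Y2] is applied in one fibre. The result is transported by limit sets, and continuity is proved by a stability estimate. | An explicit function on $Y$, and Baire's theorem. Continuity of $H$ is automatic. |

The proof in [1] also treats small neighbourhoods in $G$ as connected, and takes the orbit $Gc(\omega)$ to be locally compact. We assume neither. What is new is the shorter proof and the removal of local compactness.

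Several ideas are borrowed. The limit set of $c(\omega)\wedge gc(\omega)$, sliding by connectedness, and the two-step argument for asymptotic phase appear in [1], which follows [5, 6]. Our Lemma 1 combines the two simultaneous constraints of [1, Section 6] with the sliding over the whole group in [1, Lemma 5.1]. The end of Lemma 2 is in the spirit of Schmeidler's completeness theorem [7]. Lemma 3 uses a utility function, an idea going back to Eilenberg [2], and the usual Baire argument for transitive actions. No result of these papers is used below.

## 2. Proof of Theorem 1

Assume that $GK\ne K$, that is, $Y\ne\{c\}$. We begin with three observations.

**(O1)** *$G$ acts continuously and transitively on $Y$ by order automorphisms. The space $Y$ is connected and has no least or greatest element.*

If $g_n\to g$, $p_n\to p$ and $\omega_n\to\omega$, then $g_np_n(\omega_n)\to gp(\omega)$. Since $\Omega$ is compact, this gives continuity in the supremum norm, so $Y=Gc$ is connected. A least or greatest element would be fixed by $G$, forcing $Y=\{c\}$.

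**(O2)** *If $p\in Y$ and $x\le p(\omega)$, then $\mathcal O(x,\omega)\le p$.*

By monotonicity and (A3), $u(t,x,\omega)\le u(t,p(\omega),\omega)=p(\omega\cdot t)$. Now pass to the limit.

**(O3)** *If $p,q\in Y$ and $p(\omega)\le q(\omega)$ for one $\omega$, then $p\le q$. Consequently, distinct elements of $Y$ differ at every $\omega$.*

By (A1), the graph of $p$ is $\mathcal O(p(\omega),\omega)$, so (O2) applies.

**Lemma 1 (sliding).** *There is $\eta\in(0,\delta)$ with the following property. Let $L=\mathcal O(z)$ with $z\in B_\eta$, and let $p_1,p_2\in Y$ satisfy $L\le p_1$ and $L\le p_2$. Then there is $h\in G$ such that $L\le hp_1$, $L\le hp_2$, and $L$ touches $hp_1$ or $hp_2$.*

*Proof.* Since $c$ is not a least element of $Y$, there are $q\in Y$ and $\omega_0\in\Omega$ with $c(\omega_0)\not\le q(\omega_0)$. The cone is closed, so there is $\varepsilon\in(0,\delta)$ such that $x\not\le q(\omega_0)$ whenever $\|x-c(\omega_0)\|<\varepsilon$. By uniform stability, choose $\eta\in(0,\delta)$ such that orbits starting in $B_\eta$ stay in $B_{\varepsilon/2}$. Then $L\subset B_\varepsilon$. Since $L$ meets the fibre over $\omega_0$, we have $L\not\le q$.

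The set
$$A=\{h\in G: L\le hp_1\text{ and }L\le hp_2\}$$
is closed and contains $e$. It is not all of $G$, because some $h$ sends $p_1$ to $q$. As $G$ is connected, some $h\in A$ is not an interior point of $A$. By (A4), the strict inequalities $L<hp_1$ and $L<hp_2$ cannot both hold. So $L$ touches $hp_1$ or $hp_2$. ∎

**Lemma 2.** *$Y$ is totally ordered.*

*Proof.* By transitivity of the action, it suffices to show that the closed set
$$T=\{g\in G: gc\le c\text{ or }gc\ge c\}$$
is all of $G$.

Fix $\omega_0\in\Omega$. For all $g$ in some neighbourhood $U$ of $e$, the point $z=(c(\omega_0)\wedge gc(\omega_0),\omega_0)$ lies in $B_\eta$. By (O2), $\mathcal O(z)\le c$ and $\mathcal O(z)\le gc$. Lemma 1 gives $h\in G$, a point $(x,\omega)\in\mathcal O(z)$, and a labelling $p_1,p_2$ of $c,gc$ such that
$$hp_1(\omega)=x\le hp_2(\omega).$$
Applying $h^{-1}$ and (O3), we get $p_1\le p_2$. Hence $U\subset T$.

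Now let $g\in T$. If $gc=c$, then $Ug\subset T$. Otherwise $K<gc$ or $K>gc$ by (O3). Then (A4), applied to the limit set $K=\mathcal O(c(\omega_0),\omega_0)$, shows that $T$ contains a neighbourhood of $g$. So $T$ is open, closed and nonempty, and $T=G$. ∎

From now on, for $a<b$ in $Y$, the symbols $[a,b]$ and $(a,b)$ denote order intervals in $Y$. The first is closed. The second is open and nonempty, because its complement in the connected space $Y$ is the union of the two disjoint nonempty closed sets $\{p\le a\}$ and $\{p\ge b\}$.

**Lemma 3.** *If $Y$ is a union of compact sets $Y_1,Y_2,\dots$, then there is a strictly increasing homeomorphism $\gamma:\mathbb R\to Y$.*

*Proof.* The metric space $Y$ is separable. Choose a dense sequence $(q_n)$ and put
$$\varphi(p)=\sum_{n\ge1}2^{-n}\min\{1,\operatorname{dist}(q_n-p,E_+)\},\qquad p\in Y.$$
The $n$th term is continuous, is nondecreasing in $p$ because $E_++E_+\subset E_+$, and vanishes exactly when $p\le q_n$. If $a<b$, some $q_n$ lies in $(a,b)$, and the corresponding term is zero at $a$ and positive at $b$. So $\varphi$ is continuous and strictly increasing. By Lemma 2 and (O1), it is an order isomorphism of $Y$ onto an open interval $I\subset\mathbb R$.

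By Baire's theorem, one of the compact sets $\varphi(Y_m)$ contains a nondegenerate interval. Thus $[a,b]\subset Y_m$ for some $a<b$, and $[a,b]$ is compact. By transitivity, any $p\in Y$ lies in $(ga,gb)$ for some $g\in G$. The continuous injection $\varphi$ maps the compact set $[ga,gb]=g[a,b]$ homeomorphically onto $[\varphi(ga),\varphi(gb)]$, which is a neighbourhood of $\varphi(p)$. Hence $\varphi^{-1}$ is continuous. Compose it with an increasing homeomorphism $\mathbb R\to I$ to obtain $\gamma$. ∎

*Proof of Theorem 1.* Let $W$ be a compact symmetric neighbourhood of $e$. Since $G$ is connected, $G=\bigcup_m W^m$. So $Y$ is the union of the compact sets $W^mc$, and Lemma 3 applies. Define
$$H(\omega,\alpha)=(\gamma(\alpha)(\omega),\,\omega).$$
This map is continuous, because $\gamma$ is continuous in the supremum norm. It is onto $GK$ and satisfies (a) and (b), because $\gamma(\mathbb R)=Y$. By (O3) it satisfies (c), and so it is injective.

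To see that $H^{-1}$ is continuous, let $H(\omega_n,\alpha_n)\to H(\omega,\alpha)$. Then $\omega_n\to\omega$. If $\alpha_n\ge\beta>\alpha$ along a subsequence, then $H(\omega_n,\alpha_n)\ge H(\omega_n,\beta)$ along it. In the limit $H(\omega,\alpha)\ge H(\omega,\beta)$, contradicting (c). The case $\alpha_n\le\beta<\alpha$ is symmetric, so $\alpha_n\to\alpha$. ∎

If $G$ is compact, then $GK$ is compact and cannot be homeomorphic to $\Omega\times\mathbb R$. Hence $GK=K$, which is [1, Theorem C].

## 3. Proof of Theorem 2

Local compactness of $G$ was used only to show that $Y$ is $\sigma$-compact. We now deduce this from the dynamics, still assuming $Y\ne\{c\}$.

We use the following elementary fact. A continuous map $f$ between metric spaces is uniformly continuous *at* each compact set $C$: the distance from $f(x)$ to $f(y)$ is uniformly small whenever $y\in C$ and $x$ is close enough to $y$.

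Say that $z=(x,\omega)$ has *phase* $p\in Y$ if $\|u(t,x,\omega)-p(\omega\cdot t)\|\to0$ as $t\to\infty$. In that case $\mathcal O(z)$ is the graph of $p$, by (A1). In particular, the phase is unique.

**Step 1. If $\mathcal O(z)$ touches $p\in Y$, then $z$ has phase $p$.**

Write $p=gc$. We have $u(t,x,\omega)=g\,u(t,g^{-1}x,\omega)$, where $g^{-1}$ is uniformly continuous at $p(\Omega)$ and $g$ is uniformly continuous at $c(\Omega)$. Hence the graph of $p$ inherits uniform stability from $K$. If $\mathcal O(z)$ touches $p$, then $\|u(t_n,x,\omega)-p(\omega\cdot t_n)\|\to0$ for some $t_n\to\infty$. Uniform stability upgrades this to convergence as $t\to\infty$.

**Step 2. Every point near $K$ has a phase.**

The proof of Lemma 1 does not use $\wedge$, so the lemma also holds with the order reversed. Decrease $\eta$ so that both versions hold. The map $\wedge$ is uniformly continuous at the compact set $\{(c(\omega),c(\omega)):\omega\in\Omega\}$. So there is $\delta_*\in(0,\eta)$ such that
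$$z=(x,\omega)\in B_{\delta_*}\quad\Longrightarrow\quad z^-=(x\wedge c(\omega),\omega)\in B_\eta .$$
By (O2), $\mathcal O(z^-)\le c$. Lemma 1 with $p_1=p_2=c$, followed by Step 1, shows that $z^-$ has a phase $q$. By monotonicity, $\mathcal O(z)\ge q$. The reversed Lemma 1 with $p_1=p_2=q$, followed by Step 1, shows that $z$ has a phase. Call it $\pi(z)$.

This proves the second assertion of Theorem 2.

**Step 3. The map $\pi:B_{\delta_*}\to Y$ is continuous.**

Let $z=(x,\omega)\in B_{\delta_*}$, $p=\pi(z)$ and $\varepsilon>0$. Choose $\rho>0$ corresponding to $\varepsilon$ in the uniform stability of the graph of $p$. Choose $\tau\ge0$ with
$$\|u(\tau,x,\omega)-p(\omega\cdot\tau)\|<\rho .$$
The same inequality holds for every $z'=(x',\omega')\in B_{\delta_*}$ near $z$. For such $z'$, we get $\|u(t,x',\omega')-p(\omega'\cdot t)\|<\varepsilon$ for all $t\ge\tau$. Since $\mathcal O(z')$ is the graph of $\pi(z')$, it follows that $\|\pi(z')-p\|\le\varepsilon$.

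**Step 4. $Y$ is $\sigma$-compact.**

Since $Y$ is connected and is not a single point, $c$ is not isolated in $Y$. By Lemma 2, there are therefore $a<b$ in $Y$, both at distance less than $\delta_*$ from $c$. Fix $\omega\in\Omega$. By order convexity of $X$, the segment
$$S=\{((1-s)a(\omega)+s\,b(\omega),\,\omega):0\le s\le1\}$$
lies in $B_{\delta_*}$. Its image $\pi(S)$ is compact and connected, and contains $a$ and $b$. It contains every $q\in(a,b)$, since otherwise the closed sets $\{p\le q\}$ and $\{p\ge q\}$ would disconnect it. Hence $[a,b]$ is compact.

The translates of the nonempty open set $(a,b)$ cover $Y$, so $Y$ is locally compact. Finally, every connected, locally compact metric space is $\sigma$-compact. Indeed, metric spaces are paracompact, and a locally compact paracompact space is a disjoint union of open $\sigma$-compact subspaces [3, Section 5.1].

Lemma 3 and the construction of $H$ now apply unchanged. This proves Theorem 2. ∎

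## 4. Strict versus strong order in (c)

Suppose that $x\ll y$ is taken to mean $y-x\in\operatorname{int}V_+$. Then the hypotheses of Theorem 1 do not imply (c) with $\ll$ in place of $<$.

To see this, let $\Omega$ be a point and let $X=V=\mathbb R^2$ have the coordinatewise order. Put
$$u(t,(x_1,x_2))=(x_1,e^{-t}x_2),\qquad K=\{(0,0)\},$$
and let $G=\mathbb R$ translate the first coordinate. The semiflow is monotone, (A1)–(A3) hold, and $K$ is uniformly stable. Every orbit converges to a point $(x_1,0)$, and the condition $(x_1,0)<(h,0)$ is open in $h$, as is its reverse. So (A4) holds. But $GK=\mathbb R\times\{0\}\neq K$, and no two of its points differ by an interior point of the cone.

Suppose instead that $\Pi$ is *strongly* monotone, meaning that $x<y$ implies $u(t,x,\omega)\ll u(t,y,\omega)$ for $t>0$. Then (c) does hold with $\ll$. Indeed,
$$H(\omega,\alpha)=\Pi_1H(\omega\cdot(-1),\alpha),$$
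so it suffices to apply $\Pi_1$ to (c) in the fibre over $\omega\cdot(-1)$.
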